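\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem*{LemA}{Lemma A}
\numberwithin{equation}{section}
\def\R{{\bf R}}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cR{\mathcal R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\begin{document}
\begin{frontmatter}
\title{Sharp Hamilton-type gradient estimates for $u_t=\Delta F(u)$ on manifolds and a Liouville-type theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a local Hamilton-type gradient estimate for positive solutions of $u_t=\Delta F(u)$ under a lower Ricci bound. It applies when $F$ is convex, or almost convex, near $0$, and it does not need the structural condition (C) of X.~Xu. The estimate contains a factor $e^{CJ(u)}$, where $J$ is an explicit integral involving only $F'$. In the second part we construct, for each convex $F$, solutions which attain this factor up to the value of $C$. Thus for convex $F$ the estimate of Xu holds if and only if $J$ is bounded. For example, when $F'(s)=\exp(-|\log s|^\theta)$ near $0$, it holds exactly for $\theta<1/2$. We also obtain a Liouville-type theorem with optimal growth condition.
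\end{abstract}

\begin{keyword}
Hamilton-type gradient estimate \sep filtration equation \sep focusing \sep Liouville-type theorem
\MSC[2020] 58J35 \sep 35K65 \sep 35B45
\end{keyword}
\end{frontmatter}

\section{Introduction}

Our aim is to find out which nonlinearities $F$ admit a local Hamilton-type gradient estimate for positive solutions of
\begin{equation}\label{eq}
u_t=\Delta F(u),\qquad F'>0,
\end{equation}
on a complete Riemannian manifold $\mathcal M^n$ with $n\ge2$ and $\Ric\ge-k$, $k\ge0$. The basic examples are the heat equation and the Porous Medium Equation (PME), where $F(s)=s^p$ with $p>1$. Define the pressure $G$ by $G'(s)=F'(s)/s$. Then (\ref{eq}) describes a density $u$ which moves with velocity $-\nabla G(u)$, and it is this velocity that we want to bound. We write $Q_{R,T}=B(x_0,R)\times[t_0-T,t_0]$.

The inequalities of Aronson--B\'enilan \cite{AB} and Li--Yau \cite{LY}, and their extensions in \cite{CP,Y,LNVV}, bound the gradient in terms of the time derivative. A bound for the gradient alone was found for the heat equation by Hamilton \cite{H}, and was localized by Souplet and Zhang \cite{SZ}. Following Ma, Zhao and Song \cite{MZS}, Xu extended the local estimate to (\ref{eq}).

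\medskip
{\bf Theorem A (Xu \cite[Theorem 1.1]{X}).} {\it Let $u$ be a positive solution of (\ref{eq}) in $Q_{R,T}$. Assume that on the range of $u$ one has $F'\le K$, $\alpha-G\ge\delta>0$, $|sF''|\le\tau F'$ and
\[
{\rm (C)}\qquad 2+\frac{sF''}{F'}\Big(2-(n-1)\frac{sF''}{F'}\,\frac{\alpha-G}{F'}\Big)\ge\gamma>0 .
\]
Then, with $C=C(n,\delta,K,\tau,\gamma)$,
\begin{equation}\label{xu}
\frac{|\nabla G(u)|}{\alpha-G(u)}\le C\Big(\frac1R+\frac1{\sqrt T}+\sqrt k\Big)\qquad\text{in }Q_{R/2,T/2}.
\end{equation}}

Condition (C) forces $(sF''/F')^2\le CF'$, so it allows only a logarithmic degeneracy at $s=0$. The same is true of the more flexible condition of Wang and Hao \cite[Theorem 1.5]{WH}. Some restriction is needed, because the focusing solutions of PME found by Aronson and Graveleau \cite{AG} have unbounded velocity. For PME there are estimates which lose a power of $u$. They were proved for $p$ near $1$ in \cite{Z,HM}, and recently for all $p$.

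\medskip
{\bf Theorem B (Sun and Yang \cite{SY}).} {\it For each $p>1$ there are $a,C>0$, depending on $n$ and $p$, such that every solution $0<u\le M$ of PME in $Q_{R,T}$ satisfies
\[
|\nabla u^a|\le CM^a\Big(\frac1R+\frac1{\sqrt{M^{p-1}T}}+\sqrt k\Big)\qquad\text{in }Q_{R/2,T/2}.
\]}

This leaves two questions: for which $F$ does (\ref{xu}) hold, and how much is lost when it fails? We answer both for convex $F$. We keep the hypotheses of Theorem A other than (C), that is, for some $\tau\ge1$,
\begin{equation}\label{hyp}
0<F'\le K,\qquad |sF''|\le\tau F'\qquad\text{on }(0,M].
\end{equation}
For $0<s\le M$ put
\[
H(s)=K+G(M)-G(s),\qquad
J(s)=\int_s^M\frac{\max_{[s,r]}F'}{\big(F'(s)+G(r)-G(s)\big)^2}\,dG(r).
\]
For any fixed $\alpha>G(M)$, the function $H$ is comparable to $\alpha-G$. Our first main result is the following.

\begin{Th}\label{T1} {\bf (Gradient estimate)}
There are $\varepsilon_0,C_0>0$, depending only on $n$ and $\tau$, with the following property. Suppose that $F$ satisfies (\ref{hyp}) and that, for some $s_0\in(0,M]$,
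\begin{equation}\label{ac}
sF''\ge-\varepsilon_0F'\qquad\text{on }(0,s_0].
\end{equation}
Then every solution $0<u\le M$ of (\ref{eq}) in $Q_{R,T}$ satisfies
\begin{equation}\label{main}
\frac{|\nabla G(u)|}{H(u)}\le Ce^{C_0J(u)}\Big(\frac1R+\frac1{\sqrt{F'(M)T}}+\sqrt k\Big)\qquad\text{in }Q_{R/2,T/2},
\end{equation}
where $C=C(n,\tau,M/s_0)$. If $s_0=M$, in particular if $F$ is convex, then $F'(M)$ in (\ref{main}) may be replaced by the larger quantity $H(u)$.
\end{Th}

The exponential factor is really present, already in Euclidean space.

\begin{Th}\label{T2} {\bf (Sharpness)}
Let $F$ be convex and satisfy (\ref{hyp}) with $K=F'(M)$. For all $s\in(0,M/2]$ and $R,T>0$ there are a solution $0<u\le M$ of (\ref{eq}) in $Q_{R,T}\subset\R^n\times\R$ and a point of $Q_{R/2,T/2}$ at which
\[
u=s,\qquad \frac{|\nabla G(u)|}{H(u)}\ge\frac{c_0\,e^{c_0J(u)}}{R},
\]
where $c_0=c_0(\tau)>0$.
\end{Th}

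Together these give the exact replacement for condition (C).

\begin{Th}\label{T3} {\bf (Characterization)}
Let $F$ satisfy (\ref{hyp}) and be convex near $0$, and let $\alpha>G(M)$. Then (\ref{xu}) holds for all solutions $0<u\le M$, with a constant independent of $\mathcal M^n$, $k$, $R$, $T$ and $u$, if and only if
\[
{\rm (D)}\qquad \sup_{0<s\le M}J(s)<\infty .
\]
The ``if'' part remains true when convexity near $0$ is weakened to (\ref{ac}).
\end{Th}

\begin{Rem}\rm
In Section \ref{ex} we show that an $F$ which satisfies the hypotheses of Theorem A on $(0,M]$ also satisfies (\ref{ac}) and (D), and that Theorem \ref{T1} contains Theorem B. Condition (D) is much weaker than (C). If $F'(s)=\exp(-|\log s|^\theta)$ near $0$, with $0<\theta\le1$, then (C) always fails, whereas (\ref{xu}) holds exactly when $\theta<1/2$.
\end{Rem}

\begin{Rem}\rm
For nonconvex $F$ our constant depends on $M/s_0$, a parameter which does not occur in Theorem A. We do not claim that (D) is necessary when $F$ is not convex near $0$, and we do not determine the best $c_0$ and $C_0$. The fast diffusion equation is outside the scope of (\ref{hyp}).
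\end{Rem}

For ancient solutions, that is, solutions on $\mathcal M^n\times(-\infty,0]$, only the behavior of $F$ at infinity enters $J$.

\begin{Th}\label{T4} {\bf (Liouville theorem)}
Let $\Ric\ge0$. Suppose that $0\le sF''\le\tau F'$ on $(0,\infty)$ and $\int^\infty(F'/G)^2\,ds/s<\infty$. If $u$ is a positive ancient solution of (\ref{eq}) and $G(u)^+=o\big(d(x,x_0)+|t|\big)$ at infinity, then $u$ is constant. For each such $F$, the statement is false on $\R^n$ with $O$ in place of $o$.
\end{Th}

Section 2 contains the proof of Theorem \ref{T1}. Condition (C) arises in \cite{X} from a term containing $F''$ in the equation for $\nabla G(u)$. We avoid this term by integrating $\nabla F(u)$ in time. Such an integration is familiar from Duvaut's treatment of the Stefan problem \cite{D}. Our observation is that the resulting vector field stays close to $\nabla G/|\nabla G|^2$ after division by $F(u)$, and that it can be combined with an Aronson--B\'enilan quantity in a single maximum principle. Section 3 contains the proofs of Theorems \ref{T2}--\ref{T4} and the examples. A lemma of De Giorgi type is proved in the appendix.

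Throughout, $F$ and all solutions are smooth, manifolds are connected and balls are closed. On vector fields $\Delta$ is the rough Laplacian. At an extremum, a distance function is replaced if necessary by Calabi's smooth upper support function; the signs below always allow this. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $n$ and $\tau$.

\section{Hamilton-type gradient estimates}

Fix $o\in\mathcal M^n$, and write $d=d(\cdot,o)$ and $Q(\rho,L)=B(o,\rho)\times[-\rho^2/L,0]$. Normalize $F(0+)=0$ and set
\begin{gather*}
w=F(u),\qquad D=F'(u),\qquad b=\frac{uF''(u)}{F'(u)},\qquad m=\frac wu,\qquad \beta=\frac Dm-1,\\
P=G(u)-G(u(o,0)),\qquad V=\nabla P=\frac{\nabla w}{u},\qquad W=P_t-\frac12|V|^2 .
\end{gather*}
We also regard $D$ as a function of $P$; its derivative is $b$. In Lemma \ref{LY} and Proposition \ref{key} we assume that
\begin{equation}\label{stand}
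-\varepsilon\le sF''/F'\le\tau\qquad\text{for }0<s\le\sup u,
\end{equation}
where $\varepsilon$ is small in terms of $n$ and $\tau$. Integrating $(sF')'=F'+sF''$ from $0$ gives $-\varepsilon\le\beta\le\tau$. In particular $m\le2D$.

For $L,q>0$, the {\it $(L,q)$-rescaling} divides $F$ by $L$, distances by $L/q$ and times by $L/q^2$. It preserves (\ref{eq}), $b$ and $J$. It divides $P$ and $D$ by $L$, $V$ by $q$, and $W$ by $q^2$.

We use the three operators
\[
\Box=\partial_t-D\Delta,\qquad \cL=\Box-2\nabla_V,\qquad \cN=\cL-2\beta\nabla_V .
\]
Since $\Box w=0$, we have $\cN(f/w)=(\Box f)/w$ for functions and for vector fields $f$. The pressure satisfies $P_t=D\Delta P+|V|^2$. Differentiation and Bochner's formula give
\begin{gather}
\cL P=-|V|^2,\qquad \cL P_t=b\,\Delta P\,P_t,\qquad \cL V=b\,\Delta P\,V-D\Ric(V),\label{LV}\\
\cL W=D\big(b(\Delta P)^2+|\nabla V|^2+\Ric(V,V)\big)\ge D\Ric(V,V).\label{LW}
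\end{gather}
From $\Box u=F''|\nabla u|^2$ we get $\cN(1/m)=b|V|^2/(Dm)$, and therefore
\begin{equation}\label{Nm}
\nabla m=\frac{\beta}{1+\beta}V,\qquad -\cN m=\frac{b+2\beta^2}{1+\beta}|V|^2 .
\end{equation}

We begin with a local inequality of the type introduced in \cite{AB,CP,LY}.

\begin{Lemma}\label{LY}
For $\kappa>0$ let
\[
X=\frac{V}{1+\kappa m},\qquad Y=\frac1m\Big(P_t-\frac{|V|^2}{1+\kappa m}\Big),\qquad a=1+\beta+\kappa D .
\]
Then
\begin{equation}\label{NY}
\cN Y=2a\big(|\nabla X|^2+\Ric(X,X)\big)+\frac{b\,Y^2}{1+\beta},\qquad \Div X=\frac Ya-\kappa|X|^2 .
\end{equation}
If $u$ is defined on $Q(2,1)$, $D\le1$, $\Ric\ge-1$ and $\kappa\le1$, then $Y\ge-C/\kappa$ on $Q(1,1)$.
\end{Lemma}

\begin{proof}[\bf Proof of Lemma \ref{LY}]
Let $\hat u=u+\kappa w$. Then $X=\nabla w/\hat u$, $wY=w_t-|\nabla w|^2/\hat u$ and $a=D\hat u/w$. We have
\[
\Box\hat u=F''|\nabla u|^2,\qquad \Box w_t=F''u_t^2,\qquad \Box\nabla w=F''u_t\nabla u-D\Ric(\nabla w),
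\]
and
\[
\Box\big(|\nabla w|^2/\hat u\big)=2\langle X,\Box\nabla w\rangle-|X|^2\Box\hat u-2D\hat u|\nabla X|^2 .
\]
As $X$ is parallel to $\nabla u$, it follows that
\[
\Box(wY)=F''\big(u_t-\langle X,\nabla u\rangle\big)^2+2D\hat u\big(|\nabla X|^2+\Ric(X,X)\big).
\]
Since $u_t-\langle X,\nabla u\rangle=wY/D$, this is the first identity. The second follows from $\Div X=w_t/(D\hat u)-(D^{-1}+\kappa)|X|^2$.

Under the further hypotheses, $1/2\le a\le\tau+2$. Where $Y<0$, (\ref{NY}) and $n|\nabla X|^2\ge(\Div X)^2$ give, for small $\varepsilon$,
\[
\cN Y\ge c\big(Y^2+\kappa^2|X|^4\big)-C|X|^2 .
\]
Let $\phi$ be a cut-off function as in \cite{LY}: it equals $1$ on $Q(1,1)$, vanishes on the parabolic boundary of $Q(2,1)$, and satisfies $0\le\phi\le1$, $|\nabla\phi|^2\le C\phi$, $|\phi_t|\le C$ and $\Delta\phi\ge-C$. The drift term of $\cN$ is $-2a\nabla_X$. So at a negative minimum of $\phi Y$,
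\[
0\ge\phi\,\cN Y+Y\big(\cN\phi+2D|\nabla\phi|^2/\phi\big)\ge\phi\,\cN Y-C|Y|\big(1+\sqrt\phi\,|X|\big).
\]
With $y=\phi|Y|$ and $x=\sqrt\phi\,|X|$ we obtain $y^2+\kappa^2x^4\le C(x^2+y+xy)$. Young's inequality gives $y\le C/\kappa$.
\end{proof}

The next proposition is the main step. It says that the slope of $P$ cannot grow by a large factor across a range of scales which contributes little to $J$, however long that range is.

\begin{Prop}\label{key}
If $\varepsilon=\varepsilon(n,\tau)$ is small enough, there is no solution on $B(o,1/\varepsilon)\times[-1/\varepsilon,0]$ which satisfies (\ref{stand}) and, for some $\lambda\in(0,1]$, all of the following:
\begin{itemize}
\item[\rm(i)] $\Ric\ge-\varepsilon$, $P\le1$, and $Y\ge-\varepsilon$ for some $\kappa\in(0,\varepsilon]$;
\item[\rm(ii)] $\int_\lambda^\infty\mu(r)r^{-2}dr\le\varepsilon$, where $\mu(r)=\max\{D(P):0\le P\le\min(r,1)\}$;
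\item[\rm(iii)] $P(\cdot,0)\le\max(d,\lambda)$, and $P(x_1,0)=d(x_1)=\lambda$ at some point $x_1$.
\end{itemize}
\end{Prop}

\begin{proof}[\bf Proof of Proposition \ref{key}]
Suppose that $u$ is such a solution. No constant below depends on $\varepsilon$, which is chosen last. Fix $\eta=10^{-5}$ and $S=10^8$. Define a nondecreasing $C^1$ function $\nu$ by
\[
\sqrt{\nu(\sigma)}=\frac1{200\sigma}\int_{200\sigma}^{400\sigma}\sqrt{\mu(r)}\,dr .
\]
By (ii), $\mu(r)\le\varepsilon r$ for $r\ge\lambda$. Hence, for $\sigma\ge\lambda$,
\begin{equation}\label{nu}
\mu(200\sigma)\le\nu(\sigma)\le C\varepsilon\sigma,\qquad \frac{\nu'(\sigma)^2}{\nu(\sigma)}\le\frac{16\nu(2\sigma)}{\sigma^2},\qquad \int_\lambda^\infty\frac{\nu(2r)}{r^2}\,dr\le C\varepsilon .
\end{equation}

{\it Step 1. An approximate Hopf--Lax formula.} Where $P\ge0$ we have $m\le2\varepsilon$, and (i) gives
\begin{equation}\label{ab}
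P_t\ge\frac{|V|^2}{1+\kappa m}-\varepsilon m\ge\frac34|V|^2-\varepsilon .
\end{equation}
Together with (iii) this yields $P\le\max(d,\lambda)+|t|$. Let $\sigma\in[\lambda,S]$. Then $D\le\nu(\sigma)$ at all points of $B(o,100\sigma)\times[-2\sigma,0]$ where $P\ge0$.

By (\ref{ab}), the derivative of $P$ along a geodesic of speed $v$ is at least $-\frac14(1+\kappa m)v^2-\varepsilon m$ while $P>0$. Hence, for $y,z\in B(o,30\sigma)$ and $t_1,t_2\in[-2\sigma,0]$ with $t_1-t_2\ge\sigma/2$,
\begin{equation}\label{har}
P^+(y,t_1)\ge P(z,t_2)-\frac{d(y,z)^2}{4(t_1-t_2)}-C\nu(\sigma).
\end{equation}

In the other direction, fix $h\in(0,1]$ and let $\varepsilon$ be small in terms of $h$. We claim that if $d(y)\le6\sigma$, $t_1\in\{0,-\sigma\}$ and $P(y,t_1)\ge h\sigma$, then there is a point $z$ with
\begin{equation}\label{hl}
d(y,z)\le20\sigma,\qquad P(z,t_1-\sigma)\ge P(y,t_1)+\frac{d(y,z)^2}{4\sigma}-101h\sigma .
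\end{equation}
To see this, maximize
\[
f=P-\frac{d(\cdot,y)^2}{4(t_1-t+h\sigma)}+h(t_1-t)
\]
over $B(y,20\sigma)\times[t_1-\sigma,t_1]$. The maximum is at least $P(y,t_1)\ge h\sigma$, so $P\ge0$ at the maximum point. On the lateral boundary $f\le28\sigma-50\sigma+\sigma<0$. Where $P\ge0$, Laplacian comparison gives
\[
\cL f\le-|\nabla f|^2+\frac{CD}{h\sigma}-h<0 .
\]
So the maximum is attained at time $t_1-\sigma$, and (\ref{hl}) follows.

From now on $\sigma=-t\in[\lambda,S]$, $\nu=\nu(\sigma)$, and
\[
E=\frac{d^2}{4\sigma}-P .
\]
Apply (\ref{har}) with $(y,t_1)=(o,0)$, and use the upper bound for $P$. This gives
\begin{equation}\label{E}
E\ge-C\varepsilon\sigma,\qquad\text{and}\qquad E\ge2\sigma\ \text{ where }d\ge6\sigma .
\end{equation}
Where $d\le6\sigma$ and $P\ge0$, we have $P\le7\sigma$ and
\begin{equation}\label{LE}
\cL E\ge|\nabla E|^2-C\varepsilon .
\end{equation}

{\it Step 2. A lower bound for $P_t$.} We claim that
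\begin{equation}\label{low}
f:=W+\frac{E-P/100}{\sigma}\ge-\eta\qquad\text{where }d\le6\sigma\text{ and }P\ge0 .
\end{equation}
Suppose that the minimum of $f$ on this set is less than $-\eta$, and let $y=P/\sigma$ at the minimum point. By (\ref{ab}) and (\ref{E}), $y/100\ge|V|^2/4+\eta/2$. Thus $y\ge50\eta$ and $|V|\le\sqrt y/5$. In particular $P>0$, and $\sigma<S$ because $P\le1$. Also $d<6\sigma$, by (\ref{E}). Hence $\cL f\le0$ at this point.

On the other hand $d/(2\sigma)=(y+E/\sigma)^{1/2}\ge0.9\sqrt y$, so that $|\nabla E|\ge0.7\sqrt y$. By (\ref{LW}) and (\ref{LE}),
\[
\sigma\cL f=\sigma\cL W+\cL E+\frac{|V|^2}{100}+\frac E\sigma-\frac y{100}\ge0.48\,y-C\varepsilon>0 .
\]
This contradiction proves (\ref{low}).

Consider the compact set
\[
\Omega=\big\{\lambda\le\sigma\le S,\quad P\ge\sigma/100,\quad E\le\eta\sigma,\quad |V|^2\ge\eta\big\}.
\]
On $\Omega$ we have $\sigma\le100$ and $d<6\sigma$. Put $h=10^{-8}$, and let $(x,t)\in\Omega$ and $t'\in[(1+2h)t,t]$. Apply (\ref{hl}) at $(x,t)$, and then (\ref{har}) from $(z,-2\sigma)$ to $(x,t')$. We get
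\[
P^+(x,t')\ge P(x,t)-501h\sigma-C\nu\ge P(x,t)-\eta\sigma>0 .
\]
So $P(x,t')\ge(10^{-2}-\eta)\sigma$ and $E(x,t')\le2\eta\sigma$. Now (\ref{low}) gives
\begin{equation}\label{win}
P_t\ge2\eta+\frac12|V|^2\ge c|V|\qquad\text{at }(x,t').
\end{equation}

{\it Step 3. The integrated gradient.} Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1+h]$ and $\chi=0$ on $[1+2h,\infty)$. Near $\Omega$ define the vector fields
\[
\Xi(x,t)=\int_{-\infty}^t\chi(t'/t)\,\nabla w(x,t')\,dt',\qquad \xi=\frac\Xi w,\qquad V^*=\frac V{|V|^2},\qquad \zeta=\xi-V^* .
\]
The field $\Xi$ is a gradient. Using $\Delta w=u_t$ and integrating by parts, we find
\[
\Div\Xi=u-\bar u,\qquad \bar u=\int\partial_{t'}[\chi(t'/t)]\,u(x,t')\,dt' .
\]
Since $\Delta\Xi=\nabla\Div\Xi+\Ric(\Xi)$ and $D\nabla u=\nabla w$, it follows that
\[
\Box\Xi=-D\Ric(\Xi)+e,\qquad e=D\nabla\bar u+\int\partial_t[\chi(t'/t)]\,\nabla w(x,t')\,dt' .
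\]

Let $(x,t)\in\Omega$ and $u_1=u(x,(1+h)t)$. By (\ref{win}), on the interval of integration we have $|\nabla w|\le Cw_t$, $|\nabla u|\le Cu_t$ and $w_t\ge2\eta u$. Integrating these inequalities in $t'$ gives
\[
|\Xi|\le Cw,\qquad 0\le\bar u\le u_1\le\frac{Cw}\sigma,\qquad |e|\le\frac C\sigma\big(Du_1+F(u_1)\big)\le\frac{C\nu w}{\sigma^2}.
\]
In the last step we used $F(u_1)\le2u_1F'(u_1)\le2\nu u_1$. Thus on $\Omega$
\begin{equation}\label{xi}
|\xi|\le C,\qquad |\cN\xi+D\Ric(\xi)|\le C\nu/\sigma^2 .
\end{equation}
Next, $\nabla\xi=\nabla\Xi/w-V\otimes\xi/m$, and $\nabla\Xi$ is symmetric. Taking the antisymmetric part and the trace, we get
\[
|\xi\wedge V|\le Cm|\nabla\xi|,\qquad 1-\langle\xi,V\rangle=m\Div\xi+m\bar u/w .
\]
Because $|\zeta|^2|V|^2=|\xi\wedge V|^2+(1-\langle\xi,V\rangle)^2$, we conclude that
\begin{equation}\label{lock}
|\zeta|\,|V|\le CD\big(|\nabla\xi|+1/\sigma\big)\qquad\text{on }\Omega .
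\end{equation}

{\it Step 4. A differential inequality.} Put $\omega(r)=\nu(2r)/r^2+\varepsilon$ and
\begin{gather*}
\Phi=|\xi|^2-2|\zeta|^2,\qquad \cR=\omega(\sigma)\big(1+|V|^2\big),\\
\cB=|\nabla X|^2+\Ric(X,X)+\varepsilon|X|^2\ge|\nabla X|^2 .
\end{gather*}
On $\Omega$ we have $|\Phi|\le C_1=C_1(n,\tau)$. We claim that there
\begin{equation}\label{NPhi}
\cN\Phi\ge\frac{c|\zeta|^2}{D}-CD\cB-C\cR .
\end{equation}
From $4|\nabla\zeta|^2\ge3|\nabla\xi|^2-12|\nabla V^*|^2$ we get
\[
\cN\Phi\ge2\langle\xi-2\zeta,\cN\xi\rangle+4\langle\zeta,\cN V^*\rangle+D|\nabla\xi|^2-12D|\nabla V^*|^2 .
\]
The differential of $V\mapsto V^*$ is the symmetric map $\iota(Z)=|V|^{-2}\big(Z-2\langle Z,V\rangle V^*\big)$. So $|\nabla V^*|=|\nabla V|/|V|^2$, and by (\ref{LV})
\[
\big|\cN V^*+D\,\iota(\Ric(V))\big|\le C|V|\,|\nabla V^*|+CD|\nabla V|^2/|V|^3 .
\]
The curvature terms coming from $\cN\xi$ and $\cN V^*$ add up to
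\begin{align*}
&-2D\Ric(V^*-\zeta,V^*+\zeta)-4D\Ric(\iota(\zeta),V)\\
&\qquad=2D\Ric(\zeta-V^*,\zeta-V^*)-D\big(4-8\langle\zeta,V\rangle\big)\Ric(V^*,V^*).
\end{align*}
This is at least $-CD\cB-C\varepsilon$, because $\Ric\ge-\varepsilon$, $|\zeta|\le C$, $|V|\ge c$ and $V^*=(1+\kappa m)|V|^{-2}X$. By (\ref{lock}),
\[
C|\zeta|\,|V|\,|\nabla V^*|\le\frac D2|\nabla\xi|^2+\frac D{\sigma^2}+C'D|\nabla V^*|^2 .
\]
By (\ref{Nm}), $|\nabla V|\le2|\nabla X|+C\varepsilon|V|^2$. Hence $D|\nabla V^*|^2$ and $D|\nabla V|^2/|V|^3$ are both at most $CD\cB+C\cR$. Together with (\ref{xi}), these bounds give $\cN\Phi\ge\frac12D|\nabla\xi|^2-CD\cB-C\cR$. One more use of (\ref{lock}) proves (\ref{NPhi}).

{\it Step 5. A point with large speed.} We show that there is a point of $\Omega$ at which
\begin{equation}\label{fast}
P\ge\sigma/2,\qquad E\le\eta\sigma/4,\qquad |V|\ge1/2,\qquad Y\le C/\sigma .
\end{equation}
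Let $\sigma_1=10^7\lambda$. Apply (\ref{hl}) at $(x_1,0)$, with $\sigma_1$ and $10^{-10}$ in place of $\sigma$ and $h$. We obtain a point $z$ with $r=d(z,x_1)\le20\sigma_1$ and
\[
E(z,-\sigma_1)\le\frac{(r+\lambda)^2-r^2}{4\sigma_1}-0.899\lambda=\lambda\Big(\frac{2r+\lambda}{4\sigma_1}-0.899\Big)\le10\lambda .
\]
By (\ref{E}) this forces $r\ge1.7\sigma_1$ and $d(z)<6\sigma_1$. Now minimize
\[
E+\frac{d(\cdot,z)^2+(\sigma-\sigma_1)^2}{\sigma_1}
\]
over the set where $d(\cdot,z)\le\sigma_1/2$ and $|\sigma-\sigma_1|\le\sigma_1/2$. On this set $E\ge-\lambda$. So at the minimum point $E\le10\lambda$ and $d(\cdot,z)^2+(\sigma-\sigma_1)^2\le11\cdot10^{-7}\sigma_1^2$. The point is therefore interior, and there
\[
1.5\sigma\le d\le6\sigma,\qquad |\nabla E|\le0.01,\qquad \Delta P\le C/\sigma .
\]
Hence $P\ge\sigma/2$ and $1/2\le|V|\le4$. Finally, $Y\le(1+\beta)\Delta P+\kappa|V|^2\le C/\sigma$.

{\it Step 6. The maximum principle.} Let $B=C_1+11$. Fix smooth monotone functions $\Pi_1,\Pi_2:\R\to[0,B]$ such that
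\begin{align*}
&\Pi_1=0\ \text{ on }(-\infty,\eta/4], &&\Pi_1=B\ \text{ on }[\eta/2,\infty),\\
&\Pi_2=B\ \text{ on }(-\infty,1/100], &&\Pi_2=0\ \text{ on }[1/50,\infty).
\end{align*}
Let $\hat E=E-(1+\tau)m$ and $\Gamma(r)=\int_r^{101}\omega$. On $\Omega$ consider
\[
\Psi=\Phi+A_1\nu Y+\Pi_1(\hat E/\sigma)+\Pi_2(P/\sigma)+A_2\Gamma(P+\sigma).
\]
The constants $A_1\ge2B/\eta$ and $A_2$ will be fixed before $\varepsilon$. We have $A_1\nu Y\ge-1$, and $0\le\Gamma(P+\sigma)\le C\varepsilon$ by (\ref{nu}).

If $E=\eta\sigma$ then $\Pi_1=B$, and if $P=\sigma/100$ then $\Pi_2=B$. If $|V|^2=\eta$, then $mY\ge\eta$ by (\ref{win}), so that $A_1\nu Y\ge B$. In each of these cases $\Psi\ge10$. At the point (\ref{fast}) we have $\Phi\le2|V^*|^2\le8$ and $\Pi_1=\Pi_2=0$, so $\Psi\le9$. Hence none of the three cases occurs at a minimum point of $\Psi$ on $\Omega$. Since $\sigma=\lambda$ is the final time, at such a point
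\begin{equation}\label{min}
\cN\Psi\le0,\qquad \Phi\le10,\qquad \nu|Y|\le B .
\end{equation}
We estimate the terms of $\cN\Psi$ there, with constants independent of $A_1$ and $A_2$.

(a) By (\ref{NY}), $|Y|\le C|\nabla X|+C\varepsilon|V|^2$. Since $\nu|Y|\le B$, this gives $\nu Y^2\le C\nu|\nabla X|^2+C\cR$. By (\ref{nu}) it also gives $|\nu'Y|\le\frac14\nu|\nabla X|^2+C\cR$. As $2a\ge1$ and $b\ge-\varepsilon$, we obtain
\[
\cN(\nu Y)=\nu\,\cN Y-\nu'Y\ge\tfrac12\nu\cB-C\cR .
\]

(b) By (\ref{LE}), $\cN E\ge\frac12|\nabla E|^2-2\beta^2|V|^2-C\varepsilon$. Using (\ref{Nm}) and $|V|\le|\nabla E|+3$, we get
\[
\cN\hat E\ge\tfrac12|\nabla E|^2-C\varepsilon|V|^2-C\varepsilon\ge-C\varepsilon .
\]
So $\sigma\cN(\hat E/\sigma)=\cN\hat E+\hat E/\sigma\ge0$ wherever $\Pi_1'\ne0$. Consequently
\[
\cN\,\Pi_1(\hat E/\sigma)\ge-CD|\nabla\hat E|^2/\sigma^2\ge-C\cR .
\]

(c) We have
\[
\cN\,\Pi_2(P/\sigma)=\frac{\Pi_2'}{\sigma}\Big(\frac P\sigma-(1+2\beta)|V|^2\Big)-\frac{D\,\Pi_2''|V|^2}{\sigma^2}.
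\]
The first term is always at least $-C/\sigma$. If $|\zeta|\le1$, then $|\xi|^2\le12$ by (\ref{min}). Then $|V^*|\le5$, so $|V|^2\ge1/25$ and the first term is nonnegative. Thus in all cases
\[
\cN\,\Pi_2(P/\sigma)\ge-C|\zeta|^2/\sigma-C\cR .
\]

(d) Since $\nu$ is nondecreasing, $\Gamma''(r)\le2\omega(r)/r$ and $\omega(P+\sigma)\ge\omega(\sigma)/64$. Therefore
\[
\cN\,\Gamma(P+\sigma)\ge\omega(P+\sigma)\Big(1+\Big(1+2\beta-\frac{2D}\sigma\Big)|V|^2\Big)\ge\frac{\cR}{128}.
\]

Adding (a)--(d) to (\ref{NPhi}), we arrive at
\[
\cN\Psi\ge\Big(\frac cD-\frac C\sigma\Big)|\zeta|^2+\Big(\frac{A_1\nu}2-CD\Big)\cB+\Big(\frac{A_2}{128}-C(1+A_1)\Big)\cR .
\]
Recall that $D\le\nu\le C\varepsilon\sigma$. Choose $A_1$ large, then $A_2$ large, and then $\varepsilon$ small. The right-hand side becomes positive, which contradicts (\ref{min}).
\end{proof}

We now descend through the values of the pressure. Proposition \ref{key} is used where the diffusion is weak, and Lemma A of the appendix where it is strong.

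\begin{proof}[\bf Proof of Theorem \ref{T1}]
Fix $\varepsilon$ for which Lemma \ref{LY} and Proposition \ref{key} hold, and let $\varepsilon_0=\varepsilon/16$. After a translation in time, let $(o,0)$ be the given point of $Q_{R/2,T/2}$. Write $u_0=u(o,0)$, $D_0=F'(u_0)$, $H=H(u_0)$ and $J=J(u_0)$. Let $\Lambda=H$ if $s_0=M$, and $\Lambda=F'(M)$ otherwise. Put $r_0=\frac14\min(R,\sqrt{\Lambda T},1/\sqrt k)$. Then $u$ is defined on $Q(r_0,\Lambda)$, and we must show that
\begin{equation}\label{goal}
|V(o,0)|\le C(n,\tau,M/s_0)\,e^{C_0J}H/r_0 .
\end{equation}

Suppose first that $s_0<M$. Lemma A applies with $\Theta=3(M/s_0)^\tau$. If $u_0\ge s_0/2$, its part (b) gives (\ref{goal}). If $u_0<s_0/2$, a bounded number of applications of its part (a) gives $u\le s_0$ on $Q(r_1,H)$, where $r_1/r_0\in(0,1]$ depends only on $n$, $\tau$ and $M/s_0$. When $s_0=M$, the same holds with $r_1=r_0$.

After the $(H,2H/r_1)$-rescaling we may thus assume that $u\le s_0$ and $D\le1$ on $Q(2,1)$, that $\Ric\ge-1$, and that $L_0:=G(s_0)-G(u_0)\le1$. It remains to prove $|V(o,0)|\le Ce^{CJ}$. Let $\mu(r)=\max_{[0,r]}D$ and $I(L)=\int_L^{L_0}\mu(r)r^{-2}dr$. Call $(L,\rho)$ {\it admissible} if $0<\rho\le L\le L_0$ and $P\le L$ on $Q(\rho,L)$.

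\smallskip
{\it Claim. If $(L,\rho)$ is admissible and $L>D_0$, then there is an admissible $(L',\rho')$ with
\[
L'\ge D_0/2,\qquad I(L')\ge I(L)+c,\qquad L'/\rho'\le CL/\rho .
\]}

{\it Case 1: $\mu(L)\ge\varepsilon L/8$.} Since $-\varepsilon_0\le dD/dP\le\tau$, we have $D(L)\ge\varepsilon L/16$, and $D\le2\tau L$ on $[0,L]$. Let $l$ be the value of $u$ at which $P=L$. Then $\log(l/u_0)=\int_0^LdP/D\ge1/(2\tau)$. Apply Lemma A(a), with $\Theta=2$, on $Q(\sqrt\varepsilon\rho/4,F'(l))\subset Q(\rho,L)$. It gives $u\le(1-c)l$ on $Q(\rho',L/2)$, where $\rho'=c\rho\le\rho/2$. There $P\le L-cD(L)$. So we may take $L'=(1-c')L$ with a small $c'\le\varepsilon/(32\tau)$. On $[L',L]$ we have $\mu\ge D\ge\varepsilon L/32$, which gives the increase of $I$.

{\it Case 2: $\mu(L)<\varepsilon L/8$.} Define $\ell$ by $I(\ell)=I(L)+\varepsilon/2$. Since $D_0\le\mu\le\varepsilon L/8$ on $[0,L]$, such an $\ell$ exists and $D_0\le\ell\le L/5$. We show that, for a large $A=A(n,\tau)$,
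\begin{equation}\label{cone}
P(\cdot,0)\le\max(ALd/\rho,\ \ell)\qquad\text{on }B(o,\rho).
\end{equation}
If not, let $q>AL/\rho\ge A$ be the maximum of $P(x,0)/d(x)$ over the points $x\in B(o,\rho)$ with $P(x,0)\ge\ell$, and let it be attained at $x_1$. Apply Lemma \ref{LY} with $\kappa=1/q$, and perform the $(L,q)$-rescaling. It multiplies $\kappa$ by $L$ and $Y$ by $L/q^2$. The new solution is defined on $Q(A,1)$, and there
\[
P\le1,\qquad \kappa\le1/A,\qquad Y\ge-C/A,\qquad \Ric\ge-A^{-2}.
\]
So (i) holds for large $A$. Condition (iii) holds with $\lambda=P(x_1,0)/L\in[\ell/L,1]$. The integral in (ii) is at most $I(\ell)-I(L)+\mu(L)/L\le\varepsilon$. This contradicts Proposition \ref{key}, and (\ref{cone}) is proved.

Let $L'=2\ell$ and $\rho'=\ell\rho/(AL)\le\ell/A$. By (\ref{cone}), $P(\cdot,0)\le\ell$ on $B(o,\rho')$. Lemma \ref{LY} with $\kappa=1$ gives $P_t\ge-C$. Hence $P\le2\ell$ on $Q(\rho',L')$ if $A$ is large. As $\mu$ is nondecreasing, $I(\ell)-I(2\ell)\le2\big(I(2\ell)-I(4\ell)\big)$, and so $I(L')\ge I(L)+\varepsilon/6$. This proves the claim.

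\smallskip
If $L_0>D_0$, start from the admissible pair $(L_0,L_0)$ and apply the claim until $L\le D_0$. Since $I(D_0)\le4J$, this takes at most $1+CJ$ steps. We obtain $\rho\le D_0$ such that
\[
P\le D_0\ \text{ on }Q(\rho,D_0),\qquad D_0/\rho\le Ce^{CJ}.
\]
If $L_0\le D_0$, the same holds with $\rho=D_0$. We have $D\ge D_0/2$ for $0\le P\le\min(D_0,L_0)$, so $u\le e^2u_0$ on this cylinder. Lemma A(b) now gives $|V(o,0)|=D_0|\nabla u(o,0)|/u_0\le CD_0/\rho$, which completes the proof.
\end{proof}

\section{Sharpness, examples and the Liouville theorem}

\subsection{Focusing solutions}

As in \cite{AG}, large velocities are produced by a radial wave which converges to a point. We do not use self-similarity. Instead we show that $W$ gains a definite factor at each scale.

\begin{proof}[\bf Proof of Theorem \ref{T2}]
It suffices to take $n=2$, since further variables can be added trivially. Replace $u$ by $u-s/2$ and $F$ by $\tilde F(y)=F(y+s/2)$, and shift $s$ and $M$ accordingly. The hypotheses are preserved. For $r\ge s$ we have $G'(r)\le\tilde G'(r-s/2)\le2G'(r)$, so $\tilde J(s/2)\ge J(s)/4$ and $\tilde H(s/2)\ge H(s)$. We may therefore assume that $G(0+)=-\infty$.

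By rescaling we may also assume that $R=1$ and $G(M)-G(s)=1$. Since $s\le M/2$, we then have $F'\le C$ and $H(s)\le C$. In this proof $P=G(u)-G(s)$, $D_0=F'(s)$ and $r=|x|$.

Let $P_*$ solve
\[
D(P_*)\big(P_*''+P_*'/r\big)+(P_*')^2=1,\qquad P_*(0)=-T-3,\quad P_*'(0)=0 .
\]
For $r>0$ the derivative $P_*'$ can reach neither $0$ nor $1$. So $P_*$ exists on $[0,1]$, and $t_*:=P_*(1)\le-T-2$. Solve (\ref{eq}) on $B(0,1)\times[t_*,1]$ with $P=P_*$ at $t=t_*$ and $P=t$ at $r=1$. The problem is uniformly parabolic on the range of the data, and the first-order compatibility condition holds. Hence it has a radial solution, which is $C^{2,1}$ on the closed cylinder and smooth for $t>t_*$ \cite[Chapter V]{LSU}.

For each unit vector $v$, the function $t+\langle x,v\rangle-1$ solves the pressure equation. Comparison gives $t+r-1\le P\le t$. Therefore $P_t=1$ and $|P_r|\le1$ on the parabolic boundary. By (\ref{LW}) and convexity,
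\begin{equation}\label{gain}
\cL W\ge D|\nabla^2P|^2\ge D\max\big(P_r^2/r^2,\ (\Delta P)^2/2\big).
\end{equation}
So $W\ge1/2$ everywhere. In particular $\Delta w=u_t>0$, and hence $P_r\ge0$.

Let $L_j=32^{-j}/2$, $q_0^2=1/2$ and $q_{j+1}^2=q_j^2(1+c_1\delta_j)$, where $\delta_j=D(L_j/16)/L_j$ and $c_1=c_1(\tau)$ is small. Let $N$ be the first index with $L_N<D_0$. We prove by induction that, for $j\le N$,
\begin{equation}\label{ind}
W\ge q_j^2\qquad\text{where }|P|\le L_j\text{ and }r\le L_j/q_j .
\end{equation}
These sets do not meet the parabolic boundary. The case $j=0$ is known. Assume (\ref{ind}) for some $j<N$, and perform the $(L_j,q_j)$-rescaling. Then $W\ge1$ and $D\le2\tau$ on $U=\{|P|\le1,\ r\le1\}$, and $\delta_j=D(1/16)\le2\tau$.

Take a smooth nonincreasing $\psi$ with $\psi=1$ on $(-\infty,1/4]$ and $\psi=0$ on $[1/2,\infty)$, and put
\[
\phi(r,P)=\psi(r^2-4P)\,\psi(4P).
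\]
Where $\phi>0$ we have $|P|<1/8$ and $r<1$. Moreover,
\[
\cL\phi\le-2P_r\phi_r-P_r^2\phi_P+CD(1+P_r^2).
\]
We check that $\cL(W-c_1\delta_j\phi)>0$ in $U$ if $c_1$ is small.
\begin{itemize}
\item If $P_r\le1$, then $D\Delta P=W-P_r^2/2\ge1/2$. By (\ref{gain}), $\cL W\ge1/(8D)\ge c$, while $\delta_j\cL\phi\le C$.
\item If $P_r>1$ and $P\le1/16$, then $\phi_P\ge2|\phi_r|$. So $\delta_j\cL\phi\le CDP_r^2$, while $\cL W\ge DP_r^2$.
\item If $P_r>1$ and $P>1/16$, then $\delta_j\le D$. Again $\delta_j\cL\phi\le CDP_r^2$ and $\cL W\ge DP_r^2$.
\end{itemize}
A minimum of $W-c_1\delta_j\phi$ on $U$ which is less than $1$ would lie where $\phi>0$, and this is impossible. So $W\ge1+c_1\delta_j\phi$ on $U$. As $\phi=1$ when $|P|\le1/32$ and $r\le1/4$, (\ref{ind}) follows for $j+1$.

Since $D$ is nondecreasing, the integral of $D/P^2$ over $[L_{j+1}/16,L_j/16]$ is at most $C\delta_j$. Hence $J(s)\le C+C\sum_{j<N}\delta_j$, and
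\[
q:=q_N\ge c\,e^{cJ(s)},\qquad cD_0\le L_N<D_0 .
\]
Let $\rho=L_N/(2q)<1/2$, and choose $t_0\in[0,1]$ with $P(\rho,t_0)=0$. At time $t_0$, let $[r_1,\rho]$ be the part of $[\rho/2,\rho]$ on which $P\ge-L_N/(2\tau)$. There $D_0/2\le D\le D_0$ and $u\ge s/e$, and (\ref{ind}) gives $P_t\ge q^2/2+qP_r$. Thus
\begin{align*}
\rho sP_r(\rho,t_0)=\int_0^\rho u_t\,r\,dr&\ge\frac{c\rho s}{D_0}\int_{r_1}^\rho\big(q^2+qP_r\big)\,dr\\
&\ge\frac{c\rho s}{D_0}\min\Big(\frac{q^2\rho}2,\ \frac{qL_N}{2\tau}\Big)\ge c\rho sq .
\end{align*}
The restriction of $u$ to $B(0,1)\times[t_0-T,t_0]$ is the required solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Sufficiency follows from Theorem \ref{T1}, since $H\le\max\big(1,K/(\alpha-G(M))\big)(\alpha-G)$.

Conversely, suppose that (\ref{xu}) holds and that $F$ is convex on $(0,s_0]$. Let $H_0$ and $J_0$ be defined with $s_0$ and $F'(s_0)$ in place of $M$ and $K$. Then $H_0/(\alpha-G)$ has a positive lower bound. So Theorem \ref{T2} with $R=T=1$ shows that $J_0$ is bounded on $(0,s_0/2]$. On this interval $J\le J_0+K/(G(s_0)-G(s_0/2))$. On $[s_0/2,M]$ we have $J\le K/F'$. This proves (D).
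\end{proof}

\subsection{Condition (C) and examples}\label{ex}

\begin{Prop}\label{P3}
Let $F$ satisfy (\ref{hyp}).
\begin{itemize}
\item[\rm(a)] $J(s)\le2+2\int_s^M\big(rF''(r)/F'(r)\big)^2\,dr/r$.
\item[\rm(b)] If $\alpha-G\ge\delta>0$ and {\rm(C)} hold on $(0,M]$, then $J\le3+\tau+K/\delta$, and $sF''/F'\to0$ as $s\to0$. In particular (\ref{ac}) and {\rm(D)} hold.
\end{itemize}
\end{Prop}

\begin{proof}[\bf Proof of Proposition \ref{P3}]
Use the variable $P=G-G(s)$. Let $D_0=F'(s)$, $\mu(P)=\max_{[0,P]}D$, and $g=|d\sqrt D/dP|=|b|/(2\sqrt D)$. Then
\[
J(s)=\int\frac{\mu(P)\,dP}{(D_0+P)^2},\qquad \mu(P)\le2D_0+2\Big(\int_0^Pg\Big)^2 .
\]
Hardy's inequality gives $J(s)\le2+8\int g^2\,dP$, which is (a).

Condition (C) implies $b^2\le2(1+\tau)D/(\alpha-G)$. So $g^2\le(1+\tau)/(2\delta)$ and $\mu\le2D_0+(1+\tau)P^2/\delta$. Using this bound for $P\le\delta$, and $\mu\le K$ for $P\ge\delta$, we get the bound on $J$. Finally, $F'/(\alpha-G)\to0$ as $s\to0$. This is clear if $G(0+)=-\infty$, and otherwise it follows from $F'(s)\le C\big(G(s)-G(s/2)\big)$. Hence $b\to0$.
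\end{proof}

{\it Heat equation.} Here $J\le1$ and $H(u)=1+\log(M/u)$, so (\ref{main}) is the estimate of Souplet and Zhang \cite{SZ}.

{\it Porous Medium Equation.} Here $H\le CM^{p-1}$, and $J(s)\le2+2(p-1)^2\log(M/s)$ by Proposition \ref{P3}. So (\ref{main}) gives Theorem B with $a=p-1+2C_0(p-1)^2$.

{\it Weakly degenerate equations.} Write $y=|\log s|$. If $F'=y^{-a}$ near $0$, with $a>0$, then $b=a/y$. By Proposition \ref{P3}(a), estimate (\ref{xu}) holds for every $a$, although (C) fails for $a>2$.

If $F'=\exp(-y^\theta)$ near $0$, with $0<\theta\le1$, then $b=\theta y^{\theta-1}$. Since $b^2/F'$ is unbounded, (C) fails. For $\theta<1/2$, Proposition \ref{P3}(a) gives (D). For $\theta\ge1/2$, note that $F'/(G-G(0+))\sim\theta y^{\theta-1}$ as $s\to0$. Fatou's lemma gives $\liminf_{s\to0}J(s)\ge c\int^\infty y^{2\theta-2}dy=\infty$, so (\ref{xu}) fails.

\subsection{Ancient solutions}

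\begin{proof}[\bf Proof of Theorem \ref{T4}]
Fix a point $(x_0,t_0)$, and let $u_0=u(x_0,t_0)$. Apply Theorem \ref{T1} on $Q_{R,R}$ with $M=s_0=\max_{Q_{R,R}}u$ and $K=F'(M)$. By convexity and the integral condition, $J(u_0)$ is bounded independently of $R$. Also
\[
H(u_0)\le F'(u_0)+(1+\tau)\big(G(M)-G(u_0)\big)=o(R).
\]
Hence $|\nabla G(u)|(x_0,t_0)\le C\big(H(u_0)/R+\sqrt{H(u_0)/R}\big)$, with $C$ independent of $R$. Letting $R\to\infty$ we get $\nabla u\equiv0$, and then $u_t\equiv0$.

For the last assertion, let $\tilde G$ be the pressure of $\tilde F(y)=F(y+1)$. It maps $(0,\infty)$ onto $\R$. The relation $\tilde G(u-1)=x_1+t$ defines a nonconstant solution on $\R^n\times\R$, and $G(u)\le C+(x_1+t)^+$.
\end{proof}

\section*{Appendix A}

The following lemma extends to general $F$ the De Giorgi alternative which Sun and Yang \cite[Section 2]{SY} proved for powers, and part (a) follows their argument. We use two results of Saloff-Coste \cite[Theorems 3.1 and 6.1]{SC}. Let $\Ric\ge-1$, write $B_r=B(o,r)$, and normalize the measure so that $B_1$ has volume $1$.
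\begin{itemize}
\item[(S)] If $f$ is supported in $B_1$, then $\|f\|_{2+4/n}^2\le C(n)\big(\|\nabla f\|_2^2+\|f\|_2^2\big)$.
\item[(K)] If $A^{-1}\le a(x,t)\le A$, then the Dirichlet heat kernel of $\partial_t-\Div(a\nabla)$ in $B_1$ is at least $c(n,A,\vartheta)>0$ for points of $B_{3/4}$ and time differences in $[\vartheta,1]$, where $\vartheta>0$.
\end{itemize}

\begin{LemA}
Let $F$ satisfy (\ref{hyp}) and $F(0+)=0$. Let $l\le M$, and suppose that $F(s)\le\Theta sF'(s)$ for $s\le l$. Let $kr^2\le1$, and let $0<u\le l$ solve (\ref{eq}) on $Q(r,F'(l))$.
\begin{itemize}
\item[\rm(a)] For each $\theta\in(0,1/2]$ there is $\theta'=\theta'(n,\tau,\Theta,\theta)\in(0,\theta]$ such that, if $u\le(1-\theta)l$ at some point of $Q(r/2,F'(l))$, then $u\le(1-\theta')l$ on $Q(\theta'r,F'(l))$.
\item[\rm(b)] If $u(o,0)\ge l/A$, then $|\nabla u(o,0)|\le C(n,\tau,\Theta,A)\,u(o,0)/r$.
\end{itemize}
\end{LemA}

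\begin{proof}[\bf Proof of Lemma A]
(a) Normalize $l=F'(l)=r=1$. Constants may now depend on $\Theta$ and $\theta$ as well. For $y\in[1/2,1]$ and $0<u\le y$, the difference $F(y)-F(u)$ is comparable to $y-u$. This follows from (\ref{hyp}) when $u\ge1/4$, and from $F(1)\le\Theta$ otherwise. So $\int_u^y(F(y)-F(s))^+ds$ is comparable to $f_y^2$, where $f_y=(F(y)-F(u))^+$. Test (\ref{eq}) with $f_y\phi^2$, where $\phi$ vanishes on the parabolic boundary. This gives
\[
\sup_t\int f_y^2\phi^2+\iint|\nabla(f_y\phi)|^2\le C\iint f_y^2\big(|\nabla\phi|^2+|\phi\phi_t|\big).
\]
Let $y_j=1-\frac\theta2(1-2^{-j})$, and let $e_j$ be the integral of $f_{y_j}^2$ over $Q(\frac12+2^{-j-2},1)$. By (S) and the inequalities of H\"older and Chebyshev,
\[
e_{j+1}\le C4^je_j\,\big(4^je_j\big)^{2/(n+4)} .
\]
If $e_0$ were small enough, then $e_j\to0$ and $u\ge1-\theta/2$ on $Q(1/2,1)$, contrary to the assumption. So $e_0\ge c$.

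It follows that $f=\min(1-u,1/2)$ satisfies $\int_{B_{3/4}}f(\cdot,t_1)\ge c$ at some time $t_1\in[-1,-c]$. This $f$ is a nonnegative weak supersolution of $f_t=\Div(a\nabla f)$, where $a=F'(\max(u,1/2))$ lies between two positive constants. By comparison and (K), $f\ge c'$ on $B_{3/4}\times[-c/2,0]$. This proves (a).

(b) Let $\theta=1/(100n\tau)$. As long as $u(o,0)\le(1-\theta')l$, apply (a) with $\theta'$ in place of $\theta$; each application reduces $l$ and $r$ by fixed factors. After a bounded number of steps we have $u(o,0)>(1-\theta')l$. By (a), $u>(1-\theta)l$ on $Q(r/2,F'(l))$.

Normalize again so that $l=F'(l)=r=1$. The function $\tilde u=u-1+2\theta$ solves (\ref{eq}) on $Q(1/2,1)$ with $\tilde F(s)=F(s+1-2\theta)$, and it takes values in $[\theta,2\theta]$. On this interval $1/2\le\tilde F'\le2$ and $|s\tilde F''|\le\tilde F'/(25n)$. With $\alpha=\tilde G(2\theta)+1$ we also have $1\le\alpha-\tilde G\le3$. So (C) holds with $\gamma=1$, and Theorem A gives $|\nabla u(o,0)|\le C$.
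\end{proof}

\end{document}
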